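\documentclass[aps,prl,10pt,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\lt}{\widetilde\lambda}
\newcommand{\str}{\mathrm{str}}

\begin{document}
\title{Open-Superstring Uniqueness at Every Multiplicity\\
from Four-Point Data and One High-Energy Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Does the Veneziano amplitude determine the rest of the tree-level string
S-matrix? Six-point supersymmetry, scalar parity, and forward positivity
fix the four-point amplitude of a planar $\mathcal N=4$ gauge theory, but
they leave the higher amplitudes undetermined. We remove this freedom in
unitary tree theories with a discrete spectrum by adding one premise. Along
two-line complex shifts the amplitudes are polynomially bounded, and for
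nonadjacent legs they decay at the exponential rate of the four-point
amplitude. We prove that string monodromy then holds at every multiplicity,
that every massless superamplitude equals that of the open superstring, and
that the interacting massive states have exactly the string masses and
degeneracies. The open superstring satisfies the premises, so they
characterize it. The proof uses four-dimensional kinematics and assumes no
worldsheet, ordering relation, amplitude zero, or Regge trajectory beyond
four points. The high-energy bound is a hypothesis; we do not derive it from
unitarity.
\end{abstract}
\maketitle

A tree-level string theory is an infinite family of amplitudes, and the
Veneziano amplitude \cite{Veneziano} is only the first nontrivial one.
Elvang, Herderschee, and Morales found evidence that maximal supersymmetry,
a six-scalar parity condition, and positivity select it \cite{EHM}. Sheng
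\cite{Sheng} and Huang, Wan, Wang, and Zhou \cite{HWWZ} proved this to all
orders; see also Refs.~\cite{WanZhou,Sung1}. The same premises cannot fix
the higher amplitudes. Sung has constructed formal completions at every
multiplicity that satisfy them, share one four-point amplitude, and differ
at five points \cite{Sung2}. The remaining question is what determines the
whole theory, including its massive spectrum.

Earlier higher-point results take other inputs. Boels and Hansen argued that
on-shell recursion fixes the tree amplitudes once monodromy is assumed at
every multiplicity \cite{BoelsHansen}. Ultrasoftness and minimal zeros fix
the four- and five-point amplitudes \cite{CRST}. Remmen and Strominger obtain
the scalar Koba--Nielsen integral at every multiplicity from amplitude zeros,
complete monotonicity, and maximal four-point softness, with the planar
invariants treated as independent \cite{RS}. They need no higher-point
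ultraviolet assumption. We make one, and in exchange we derive monodromy and
determine all helicity amplitudes and the massive degeneracies in four
dimensions. Our argument reverses the known derivation of nonadjacent
large-shift behavior from monodromy \cite{BMO}, in the spirit of the
recursive proof of the field-theory ordering relations \cite{FHJ}.

\emph{Framework and result.---}By a \emph{tree theory} we mean a family of
meromorphic color-ordered amplitudes in four dimensions, with a discrete set
of nonnegative squared masses and finitely many states at each mass. The
massless states form the $\mathcal N=4$ vector multiplet and have the super
Yang--Mills (SYM) three-point amplitudes. All poles are simple and planar,
and residues factorize through a positive-definite state space. We write
$\A_n$ for the massless superamplitudes and $\Psi_m(1\cdots k)$ for the
amplitude of $k$ ordered massless legs and one leg $Y$ of mass $m$. The
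Supplemental Material (SM) states these conditions precisely and contains
the complete proofs.

Under the six-point and positivity premises of Ref.~\cite{Sheng}, a theory
whose four-point amplitude is not that of pure SYM has the stripped
four-point function
\begin{equation}
 A(s,t)=-\alpha^2\,
 \frac{\Gamma(-\alpha s)\Gamma(-\alpha t)}{\Gamma(1-\alpha s-\alpha t)},
 \qquad \alpha>0 .
 \label{eq:ven}
\end{equation}
In the ordering with no $t$ channel, this gives
$|A(s,-t-s)|\asymp|s|^{\alpha t-1}e^{-\pi\alpha|\operatorname{Im}s|}$ along
nonreal rays. Our additional premise is that no amplitude is harder than
this one by more than a power. Shift two legs $a,b$ by $\pm zq$, with $q$
null \cite{BCFW}, and let $L$ be the set of legs on one arc between them.
For real split-signature kinematics we require finite order in $z$ and
\begin{equation}
 |\Psi_m(z)|\le C|z|^{\kappa}
 \exp\!\big[-\pi\alpha\,|\operatorname{Im}(p_a(z)+P_L)^2|\big]
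 \tag{U}\label{eq:U}
\end{equation}
at large $z$ on each nonreal ray. The constants $C$ and $\kappa$ may depend
on the amplitude, the kinematics, and the ray. For adjacent legs,
\eqref{eq:U} is ordinary polynomial boundedness. For nonadjacent legs its
Fourier transform in energy is a minimal time delay, equal to the one
already present at four points \cite{SST}.

The main theorem states that a tree theory obeying Eq.~\eqref{eq:ven} and
\eqref{eq:U} satisfies
\begin{equation}
 \boxed{\A_n=\A_n^{\str}\quad\text{for every }n,}
 \label{eq:main}
\end{equation}
where $\A_n^{\str}$ is the open-superstring disk amplitude with
$\alpha'=\alpha$. Supersymmetry, R symmetry, and parity enter only through
the four-point amplitude. From now on $\alpha=1$.

\emph{Positivity fixes the two-particle states.---}The residue of the
four-point amplitude is the Gram matrix of the vectors $\Psi_m(12)$. Every
linear relation obeyed by this residue is therefore obeyed by the vectors.
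They vanish unless $m^2=N$ is an integer, and
\begin{equation}
 \Psi_m(12)+e^{i\pi s_{12}}\Psi_m(21)=0 .
 \label{eq:two}
\end{equation}
At level $N\ge1$ they are also polynomials of degree at most $N-1$ under the
supersymmetric shift of legs 1 and 2. Nothing is known at this stage about
states that couple only to three or more massless particles.

\emph{A pole-free sum forces monodromy.---}For two orderings $\sigma,\tau$,
let $Q(\sigma,\tau)$ be the product of $e^{i\pi s_{ij}}$ over the pairs that
they order oppositely, and set
\begin{equation}
 \Phi(\sigma)=\sum_\tau Q(\sigma,\tau)\Psi_m(\tau).
 \label{eq:Phi}
\end{equation}
Every residue of $\Phi$ contains the same sum for fewer legs. By induction
from Eq.~\eqref{eq:two}, $\Phi$ has no poles. The bound \eqref{eq:U}
compensates the growth of the phases, and the SM shows that
$\Phi(12\cdots)$ and $\Phi(21\cdots)$ are both polynomials along a line on
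which $s_{12}$ varies. At each negative integer $s_{12}$ they agree up to
the alternating sign $(-1)^{s_{12}}$, so both vanish. This is equivalent to
the monodromy relation \cite{Plahte}
\begin{equation}
 \sum_{j=0}^{k-1}e^{i\pi(s_{a1}+\cdots+s_{aj})}\,
 \Psi_m(1\cdots j\,a\,j{+}1\cdots k{-}1)=0 .
 \label{eq:mono}
\end{equation}
Varchenko's determinant \cite{Varchenko} shows that $Q$ is generically
invertible when $m^2$ is not an integer. Every interacting state therefore
has an integer squared mass.

\emph{Opposite tensions remove the remaining freedom.---}Let $n$ be the
first multiplicity at which $\Delta=\A_n-\A_n^{\str}$ is nonzero. Monodromy
expands $\Delta$ in disk integrals. Its coefficients are extracted by
pairing it with disk integrals of the opposite tension, as for chiral
strings \cite{HSY}. A pole survives this pairing only if both factors have
it. The two spectra meet only at zero mass, where $\Delta$ is regular. The
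coefficients are thus holomorphic, and \eqref{eq:U} makes them polynomial
along every shift.

A nonzero polynomial coefficient would raise the degree of the two-particle
residue at level $N$ above $N-1$. Its leading term must therefore give a
vanishing integral at every level. Carlson's theorem extends this vanishing
from integer to complex $N$, and the pairing then removes the leading term
itself. Hence $\Delta=0$.

\emph{The massive spectrum.---}Residues of the $\A_n$ give the Gram matrices
of all vectors $\Psi_m$. In the string these vectors span each mass level.
If $d_N$ is the dimension of their span at level $N$, then
\begin{equation}
 \sum_{N\ge0}d_Nx^N=16\prod_{j\ge1}\left(\frac{1+x^j}{1-x^j}\right)^{8}.
 \label{eq:deg}
\end{equation}
Eight transverse directions and Hagedorn growth thus follow from
four-dimensional premises.

\emph{Scope of the result.---}Some premise beyond those of Ref.~\cite{Sheng}
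is necessary, because of the deformations in Ref.~\cite{Sung2}. By
Eq.~\eqref{eq:main}, none of those deformations is the expansion of a tree
theory obeying \eqref{eq:U}. The exponent in \eqref{eq:U} also matters. An
amplitude of Mandelstam \cite{Mandelstam} has all the other properties used
in the three-particle induction step, decays at the rate $2\pi/3$, and
violates monodromy. We do not know whether it can occur in a complete tree
theory. We have not removed the scalar parity premise behind
Eq.~\eqref{eq:ven}, and we make no claim about loops or about states that
decouple from all massless trees.

\section*{Data availability}
The proofs are analytic and use no data or computer calculations.

\clearpage
\onecolumngrid
\begin{center}\large\bfseries Supplemental Material\end{center}
\setcounter{equation}{0}
\setcounter{secnumdepth}{1}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHequation}{supp.\arabic{equation}}

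\section{Tree theories and their shift lines}
\label{sm:setup}

\paragraph{Kinematics.}
Write $p_i=\lambda_i\lt_i$, let $\langle ij\rangle$ and $[ij]$ be the
determinants of the two spinors, and put $s_{ij}=\langle ij\rangle[ji]$,
$s_J=P_J^2$, and $s_{a,L}=\sum_{l\in L}s_{al}$. The gauge coupling is set to
one. Each massless leg carries Grassmann variables $\eta_i^A$. Relations
between orderings compare coefficients of the same $\eta$ monomial, so they
contain no fermionic signs. The leg $Y$ has momentum
$P_Y=\sum_I\lambda_I\lt_I$, with two terms if $m>0$ \cite{AHH} and one if
$m=0$.

Let $X$ be the variety of spinors with conserved momentum and $P_Y^2=m^2$ on
which the $\lambda$'s and the $\lt$'s each span $\mathbb C^2$. It is smooth
and irreducible. The massless three-point amplitude is treated separately on
its two usual branches. A point of $X$ is \emph{real} if all spinors are
real. A meromorphic function that vanishes on an open set of real points
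vanishes identically. \emph{Generic} means outside a countable union of
proper analytic subsets. For at least five legs, or four legs of which one
is massive, the divisors $s_J=\mathrm{const}$ of inequivalent channels have
no common component.

\paragraph{Definition of a tree theory.}
The data are a closed discrete set of squared masses in $[0,\infty)$, a
finite-dimensional state space $\mathcal H_m$ at each mass, and a
meromorphic $\mathcal H_m$-valued amplitude $\Psi_m(\sigma)$ for each
ordering $\sigma$ of $k\ge2$ massless legs. The space $\mathcal H_0$ is the
$\mathcal N=4$ vector multiplet, $\Psi_0(\sigma)=\A_{k+1}(\sigma,Y)$ is
cyclically symmetric, and $\A_3$ is the SYM amplitude. We require two
properties.
\begin{itemize}
\item[(T1)] \emph{Planar factorization.} The only singularities of
$\Psi_m(\sigma)$ are simple poles at $s_J=\mu^2$, where $\mu$ is in the
spectrum, $J$ is consecutive in $\sigma$, and $2\le|J|<k$. The residue is
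$\ell[\Psi_\mu(\sigma_J)]$, where $\sigma_J$ is the induced ordering. The
linear map $\ell$ depends on $P_J$, on the other legs, and on their ordering
with $J$ treated as one block. It does not otherwise depend on the legs in
$J$. For $m=\mu=0$ it is the state sum against the massless amplitude on the
other side of the pole.
\item[(T2)] \emph{Positivity.} For $m>0$ and physical Lorentzian momenta,
$\mathcal H_m$ has a positive-definite inner product. The residue of $\A_n$
at $s_J=m^2$, with $J$ incoming and the other legs outgoing, is the inner
product of the vectors $\Psi_m$ of the two sides, up to fixed crossing
phases.
\end{itemize}

\paragraph{Shifts.}
For massless legs $a,b$, and for a massless leg $a$ together with $Y$, define
\begin{align}
 (a,b):&\quad \lt_a\to\lt_a+z\lt_b,
 &&\lambda_b\to\lambda_b-z\lambda_a,\label{eq:shift1}\\
 (a,Y):&\quad \lt_a\to\lt_a+z\textstyle\sum_I\langle aI\rangle\lt_I,
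 &&\lambda_I\to\lambda_I-z\langle aI\rangle\lambda_a .\label{eq:shift2}
\end{align}
Both are polynomial flows on $X$, and every invariant is affine in $z$. For
$m=0$, Eq.~\eqref{eq:shift2} is Eq.~\eqref{eq:shift1} with $z$ rescaled. The
\emph{supershift} $(a,b)$ includes $\eta_a\to\eta_a+z\eta_b$. Condition
\eqref{eq:U} is imposed on each component of each $\Psi_m(\sigma)$, on the
line of each shift through each generic real point. The restriction to the
line must be a meromorphic function of finite order and must obey the
displayed bound. The two choices of arc $L$ give the same bound.

\begin{theorem}\label{thm:main}
Suppose a tree theory has
$\A_4(1234)=\mathcal K\,A(s_{12},s_{23})$, where
$\mathcal K=\delta^{(8)}(\sum_i\lambda_i\eta_i)[34]^2/\langle12\rangle^2$ and
$A$ is given by Eq.~\eqref{eq:ven}. Suppose it obeys \eqref{eq:U}. Then:
\begin{itemize}
\item[(a)] every $\Psi_m$ satisfies the monodromy relation \eqref{eq:mono};
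\item[(b)] $\A_n=\A_n^{\str}$ for all $n$;
\item[(c)] the span of the vectors $\Psi_m$ is zero unless $\alpha m^2=N$ is
an integer, and is then isometric to level $N$ of the open superstring.
\end{itemize}
Conversely, the open superstring satisfies all these hypotheses.
\end{theorem}

\noindent\textbf{Corollary (six-point premises).}
The hypothesis on $\A_4$ can be replaced by the following. Through six
points, the low-energy expansion obeys the $\mathcal N=4$ Ward identities,
unbroken $SU(4)$, and local planar factorization. The component
$\A_6[z^{12}z^{13}z^{14}z^{23}z^{34}z^{24}]$ and its cyclic images are
invariant under $\lambda\leftrightarrow\lt$. Finally, with
$f=A+1/(st)$, the Taylor coefficients of $f(s,0)$ are the moments of one
nonzero finite positive measure on $[0,\infty)$.

Indeed, under these premises Ref.~\cite{Sheng} proves Eq.~\eqref{eq:ven}
near the origin, with $\alpha=\sqrt{6f(0,0)}/\pi$. Meromorphy extends it to
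all $s,t$. We set $\alpha=1$ below.

\paragraph{Polynomial behavior along shifts.}
Call a holomorphic function on $X$ \emph{polynomial along a shift} if some
power of the generator of that shift annihilates it.

\begin{lemma}\label{lem:poly}
Let $f$ be holomorphic on $X$.
\begin{itemize}
\item[(i)] If, on every generic real line of a shift, $f$ has finite order
and is polynomially bounded on each nonreal ray, then $f$ is polynomial
along that shift.
\item[(ii)] If $f$ is polynomial along a shift, so is $Vf$ for every
polynomial vector field $V$ on $X$.
\item[(iii)] If $f$ is polynomial along $(1,2)$, $(2,1)$, and $(1,Y)$, then
it is polynomial along $(2,Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On one line, choose finitely many nonreal rays that cut the plane into
sectors of opening less than $\pi$ divided by the order. The
Phragm\'en--Lindel\"of theorem \cite{Boas} bounds $f$ polynomially in each
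sector, so its restriction is a polynomial. With $D$ the generator, the
closed sets $\{D^Kf=0\}$ therefore cover the generic real points. By Baire's
theorem one of them contains a real open set, and then $D^Kf\equiv0$.

(ii) If $\varphi_z$ is the flow, then
$(Vf)\circ\varphi_z=(\varphi_z^*V)(f\circ\varphi_z)$. Both $\varphi_z^*V$ and
$f\circ\varphi_z$ are polynomial in $z$.

(iii) Let $\mathcal P$ be the space of functions polynomial along the three
given shifts. By (ii), it is stable under the generators of $(1,2)$ and
$(2,1)$. Taylor series along these two flows terminate on $\mathcal P$, so
$\mathcal P$ is stable under composition with the flows. They generate
$SL(2)$ acting on legs 1 and 2. This group contains
\[
 g:(\lambda_1,\lt_1,\lambda_2,\lt_2)\mapsto
 (\lambda_2,\lt_2,-\lambda_1,-\lt_1),
\]
which conjugates $(1,Y)$ into $(2,Y)$. Since $f\circ g$ is polynomial along
$(1,Y)$, the function $f$ is polynomial along $(2,Y)$.
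\end{proof}

\section{Monodromy at every multiplicity}
\label{sm:monodromy}

\begin{lemma}\label{lem:two}
The vector $\Psi_m(12)$ vanishes unless $m^2=N$ is an integer, and it obeys
Eq.~\eqref{eq:two}. For $N\ge1$ it is a polynomial of degree at most $N-1$
along the supershifts of legs 1 and 2.
\end{lemma}

\begin{proof}
For $m=0$, Eq.~\eqref{eq:two} is the antisymmetry of the SYM three-point
amplitude. Let $m>0$ and fix a timelike total momentum. Let $E$ be the span
of all components of the two-particle vectors at physical momenta. By (T1)
these vectors are holomorphic in the spinors. Their values at complex
spinors with the same total momentum, and their derivatives along shifts,
therefore also lie in $E$.

By (T2), the inner products of $\Psi_m(12)$ with a spanning set of $E$ are
the components of the residue of $\A_4$ at $s_{12}=m^2$. This residue is
zero unless $m^2=N$, in which case it is a constant times
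\[
 \mathcal K\,(s_{23}+1)(s_{23}+2)\cdots(s_{23}+N-1).
\]
Exchanging legs 1 and 2 preserves $\mathcal K$ and sends $s_{23}$ to
$-N-s_{23}$. It therefore multiplies the residue by $(-1)^{N-1}$. The
supershifts preserve $\mathcal K$ and move $s_{23}$ linearly, so the $N$th
power of either generator annihilates the residue. A vector of $E$
orthogonal to $E$ is zero. Each of these relations thus holds for
$\Psi_m(12)$ itself.
\end{proof}

\paragraph{The phase matrix.}
We use Varchenko's determinant for the braid arrangement \cite{Varchenko}.
For $k$ letters and independent variables $s_{ij}$, it reads
\begin{equation}
 \det Q=\prod_{I\subseteq\{1,\ldots,k\},\ |I|\ge2}
 \big(1-e^{2\pi i s_I}\big)^{(|I|-2)!\,(k-|I|+1)!},
 \qquad s_I=\sum_{i<j\in I}s_{ij}.
 \label{eq:varchenko}
\end{equation}
Let $M_a(\tau')$ be the left side of Eq.~\eqref{eq:mono} when the legs other
than $a$ have the ordering $\tau'$. Separating the pairs that contain $a$
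gives
\begin{equation}
 \Phi(a\sigma')=\sum_{\tau'}Q(\sigma',\tau')M_a(\tau').
 \label{eq:PhiM}
\end{equation}
The matrix on $k-1$ letters is invertible at generic points of $X$. Hence
monodromy is equivalent to $\Phi=0$.

\medskip\noindent\textit{Proof of Theorem~\ref{thm:main}(a).}
We use induction on $k$, for all masses together. Lemma~\ref{lem:two} is the
case $k=2$. The case $k=3$, $m=0$ is the four-point monodromy of
Eq.~\eqref{eq:ven}, since $\mathcal K$ is permutation invariant. Consider
any other case with $k\ge3$.

\paragraph{Cancellation of all poles.}
Only orderings $\tau$ in which $J$ is consecutive contribute to the residue
of $\Phi(\sigma)$ at $s_J=\mu^2$. Group them by the ordering of the other
legs and the block $J$. Within one group, a leg outside $J$ precedes either
all of $J$ or none of it. Thus $Q(\sigma,\tau)$ equals
$Q(\sigma_J,\tau_J)$ times a factor independent of $\tau_J$. By (T1), the
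group contributes a multiple of
\[
 \ell\Big[\sum_{\tau_J}Q(\sigma_J,\tau_J)\Psi_\mu(\tau_J)\Big],
\]
which vanishes by the induction hypothesis. So $\Phi(\sigma)$ is holomorphic
on $X$.

\paragraph{Three polynomial directions.}
Take $\sigma=(12\sigma'')$ and a generic real point. Along $(1,Y)$, the only
$z$-dependent factor of $Q(\sigma,\tau)$ is $e^{i\pi s_{1,L}}$, where $L$
consists of the legs preceding 1 in $\tau$. This is an arc between $Y$ and
1, and $\operatorname{Im}s_{1,L}=\operatorname{Im}(p_1+P_L)^2$. By
\eqref{eq:U}, each term of $\Phi(\sigma)$ is polynomially bounded on nonreal
rays.

Along $(1,2)$ or $(2,1)$, a leg $l$ preceding both 1 and 2 in $\tau$
contributes $e^{i\pi(s_{1l}+s_{2l})}$, which is constant. A leg following
both contributes no $z$-dependent factor. The set $L$ of legs between them
contributes $e^{i\pi s_{1,L}}$ or $e^{i\pi s_{2,L}}$, and
$\operatorname{Im}s_{2,L}=-\operatorname{Im}s_{1,L}$. Again \eqref{eq:U}
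bounds each term polynomially.

All terms have finite order. Lemma~\ref{lem:poly}(i) shows that
$\Phi(12\sigma'')$ is polynomial along these three shifts. By
Lemma~\ref{lem:poly}(iii), it is also polynomial along $(2,Y)$. The first
estimate, with 1 and 2 exchanged, shows that $\Phi(21\sigma'')$ is
polynomial along $(2,Y)$ as well.

\paragraph{Alternation at negative integers.}
For every $\tau$ we have
$Q(21\sigma'',\tau)=e^{\pm i\pi s_{12}}Q(12\sigma'',\tau)$. No amplitude has
a pole at negative $s_{12}$. Consequently,
\[
 \Phi(21\sigma'')=(-1)^N\Phi(12\sigma'')
 \qquad\text{on } s_{12}=-N,\quad N=1,2,\ldots .
\]
Since $k\ge3$, the invariant $s_{12}$ is a nonconstant affine function on a
generic line of $(2,Y)$. Even $N$ makes the two polynomials on that line
equal, and odd $N$ makes them opposite. Both vanish. The labels were
arbitrary, so $\Phi=0$.\hfill$\square$

\paragraph{Two consequences of the determinant.}
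If $m^2$ is not an integer, then $\det Q\ne0$ at generic points of $X$, and
so $\Psi_m=0$. If $m=0$ and $n=k+1$, the only vanishing factor of
Eq.~\eqref{eq:varchenko} at a generic point is the one with $|I|=k$. Its
exponent is $(n-3)!$. The corank of a holomorphic matrix is at most the
order of vanishing of its determinant. Thus
\begin{equation}
 \dim\ker Q\le(n-3)!\qquad\text{at generic massless kinematics.}
 \label{eq:corank}
\end{equation}

\section{Disk integrals along a shift}
\label{sm:disk}

\paragraph{Published input.}
For cyclic orderings $\sigma,\rho$ of $n$ legs, let
\[
 Z(\sigma|\rho)=\pm\int_{D(\sigma)}\frac{d^ny}{\operatorname{vol}SL(2,\mathbb R)}\,
 \frac{\prod_{i<j}|y_i-y_j|^{-s_{ij}}}
 {(y_{\rho_1}-y_{\rho_2})\cdots(y_{\rho_n}-y_{\rho_1})},
 \qquad \check Z=Z\big|_{s_{ij}\to-s_{ij}} .
\]
Here $D(\sigma)$ is the chamber with boundary ordering $\sigma$. The overall
sign is chosen so that the low-energy limit is the biadjoint scalar
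amplitude $\mathsf m(\sigma|\rho)$. We use three known facts.
\begin{itemize}
\item[(D1)] $Z(\sigma|\rho)$ obeys Eq.~\eqref{eq:mono} in $\sigma$
\cite{Plahte}. It is meromorphic, with poles only at
$s_I\in\{0,1,2,\ldots\}$ for $I$ cyclically consecutive in $\sigma$.
Multiplying it by $\prod_I\sin\pi s_I$ gives a finite sum of integrals over
compact chains with exponential coefficients \cite{AomotoKita,Mizera}. That
product is entire of exponential type, so $Z$ has finite order on shift
lines.
\item[(D2)] The twisted period relation \cite{ChoMatsumoto,Mizera,HSY} states
that, for all $\rho,\rho'$,
\begin{equation}
 \sum_{\sigma,\tau\in S_{n-3}}Z(1,\sigma,n-1,n|\rho)\,K[\sigma|\tau]\,
 \check Z(1,\tau,n,n-1|\rho')=\mathsf m(\rho|\rho').
 \label{eq:period}
\end{equation}
Up to a nonzero constant, $K$ is the string momentum kernel \cite{BDSV}. Its
entries are products of sines of sums of the $s_{ij}$ with $i,j\le n-2$. Any
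three legs can play the roles of $1,n-1,n$.
\item[(D3)] The matrix $\mathsf m(1,\tau,n-1,n|1,\rho,n,n-1)$ has an inverse
$S[\rho|\tau]$ that is polynomial in the $s_{ij}$ with $i,j\le n-2$
\cite{CHY}, and $\mathsf m$ is symmetric in its arguments. The
open-superstring amplitudes are \cite{MSS}
\begin{equation}
 \A_n^{\str}(\sigma)=\sum_{\rho,\tau\in S_{n-3}}Z(\sigma|1,\rho,n,n-1)\,
 S[\rho|\tau]\,\A_n^{\rm SYM}(1,\tau,n-1,n).
 \label{eq:string}
\end{equation}
They factorize on massless poles into lower $\A^{\str}$. Under a supershift,
$\A_n^{\rm SYM}=O(1/z)$ \cite{ACK}.
\end{itemize}

\paragraph{A Laplace representation.}
Large-shift behavior of string amplitudes was studied in
Refs.~\cite{BMO,COW}. We derive the estimates that we need. Consider the
ordering $(a,1,\ldots,r,b)$ with $r=n-2\ge3$, and fix $y_a=0$, $y_r=1$,
$y_b=\infty$. Put $x_l=\log(y_{l+1}/y_l)>0$ and
$x_{ij}=x_i+\cdots+x_{j-1}$. The Koba--Nielsen factor becomes
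\[
 e^{X\cdot x}\prod_{1\le i<j\le r}(1-e^{-x_{ij}})^{-s_{ij}},
 \qquad X_l=s_{a1\cdots l}.
\]
The rest of the integrand is a logarithmic form. It is a constant linear
combination of wedge products of the $dx_l$ and the
$d\log(1-e^{-x_{ij}})$. Therefore
\begin{equation}
 Z=\sum_\nu\int_{x_l>0}e^{X\cdot x}\,h_\nu(x)
 \prod_{i<j}x_{ij}^{-s_{ij}}\;\Omega_\nu ,
 \label{eq:laplace}
\end{equation}
where each $\Omega_\nu$ is a wedge product of forms $d\log x_{ij}$. Each
$h_\nu$ is a product of factors $[x_{ij}/(1-e^{-x_{ij}})]^{s_{ij}}$,
$x_{ij}/(e^{x_{ij}}-1)$, and $x_l$. In any closed sector
$|\arg x_l|\le\phi<\pi/2$, it is smooth and all its derivatives grow at most
polynomially.

A shift of $a$ and $b$ gives $X_l=X_l^0+c_lz$. It fixes the $s_{ij}$ with
$i,j\le r$ and their sum $t=s_{ab}$. Write $x=R\xi$ with $\sum_l\xi_l=1$, and
$\sum_\nu h_\nu(0)\Omega_\nu=d\log R\wedge\omega_\rho$. Define
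\begin{equation}
 F_\rho=\int_{\xi_l>0,\ \sum\xi_l=1}(c\cdot\xi)^t
 \prod_{i<j}\xi_{ij}^{-s_{ij}}\;\omega_\rho .
 \label{eq:F}
\end{equation}
Because $\xi_{1r}=1$, this integral converges absolutely and is holomorphic
on the domain
\begin{equation}
 \operatorname{Re}c_l>0\ \text{ for all } l,\qquad
 \operatorname{Re}s_{ij}<0\ \text{ for all }(i,j)\ne(1,r).
 \label{eq:domain}
\end{equation}

\begin{lemma}\label{lem:disk}
Along a shift of the adjacent legs $a,b$ the following hold.
\begin{itemize}
\item[(i)] At generic real kinematics, $Z=O(|z|^t)$ and
$\check Z=O(|z|^{-t})$ on every nonreal ray.
\item[(ii)] If all $c_l>0$ and all $s_{ij}<0$ for $i,j\le r$, then
$Z=(-z)^t[\Gamma(-t)F_\rho+o(1)]$ on the ray $\arg z=3\pi/4$.
\item[(iii)] In the domain \eqref{eq:domain}, the residue of $Z$ at an
integer $t=N\ge0$ is a polynomial in $z$ of degree at most $N$. Its $z^N$
coefficient is $-F_\rho/N!$.
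\end{itemize}
\end{lemma}

\begin{proof}
(i) The $c_l$ are real and nonzero. On a given nonreal ray we can choose
$\phi<\pi/2$ and $\phi_l=\pm\phi$ with
$\operatorname{Re}(c_lze^{i\phi_l})<0$ for all $l$. Rotate
$x_l=e^{i\phi_l}u_l$, with $u_l>0$. The rotation is valid when the $X_l$ and
$s_{ij}$ are negative. The rotated integral then continues $Z$ to
$\operatorname{Re}(X_le^{i\phi_l})<0$, which includes all large $z$ on the
ray.

After the rotation, $|x_{ij}|\ge(u_i+\cdots+u_{j-1})\cos\phi$. Split the
orthant according to the order of the $u_l$, and use the largest $u_l$ and
the successive ratios as coordinates. Each $x_{ij}$ becomes a monomial times
a nonvanishing smooth function. Taylor subtraction in these coordinates
continues $\prod x_{ij}^{-s_{ij}}\,\Omega_\nu$ to generic $s_{ij}$ as a
tempered distribution on the closed orthant. It remains a homogeneous
density of degree $-t$.

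Rescaling $u\to u/|z|$ now extracts $|z|^t$. The remaining test functions
$h_\nu(x/|z|)e^{X\cdot x/|z|}$ are bounded in every Schwartz seminorm,
uniformly for large $|z|$. This proves the bound on $Z$. Reversing the signs
of all invariants gives the bound on $\check Z$.

(ii) Here Eq.~\eqref{eq:laplace} converges absolutely without rotation.
Rescale $x\to x/|z|$ and use dominated convergence. The radial integral is
$\int_0^\infty dR\,R^{-t-1}e^{zR\,c\cdot\xi}=\Gamma(-t)(-z\,c\cdot\xi)^t$.

(iii) For $z$ large and negative, the only divergence is at $R=0$. The
radial measure is $R^{-t-1}dR$, so the residue at $t=N$ is minus the $R^N$
Taylor coefficient of the angular integral. In $h_\nu(R\xi)e^{RX\cdot\xi}$
that coefficient has degree at most $N$ in $z$, with leading term
$h_\nu(0)(z\,c\cdot\xi)^N/N!$.
\end{proof}

\section{Uniqueness of the massless superamplitudes}
\label{sm:unique}

\noindent\textit{Proof of Theorem~\ref{thm:main}(b).}
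The claim holds for $n=3,4$. Let $n\ge5$, assume it below $n$, and put
$\Delta=\A_n-\A_n^{\str}$. The massless residues of the two amplitudes
agree. Hence $\Delta(\sigma)$ has poles only at positive $s_I$, with $I$
cyclically consecutive in $\sigma$. By \eqref{eq:U}, (D1), (D3), and
Lemma~\ref{lem:disk}(i), it has finite order and is polynomially bounded on
nonreal rays under adjacent shifts.

\paragraph{Expansion in disk integrals.}
By part (a) and (D1), both $\Delta$ and the disk integrals lie in $\ker Q$.
Equation~\eqref{eq:period} and (D3) show that the $(n-3)!$ vectors
$Z(\,\cdot\,|1,\rho,n,n-1)$ are generically independent. By
Eq.~\eqref{eq:corank} they form a basis, so
\begin{equation}
 \Delta(\sigma)=\sum_{\rho\in S_{n-3}}Z(\sigma|1,\rho,n,n-1)\,\beta^\rho
 \label{eq:expand}
\end{equation}
for unique meromorphic coefficients $\beta^\rho$. Define
$W(\rho')=\sum_\rho\beta^\rho\,\mathsf m(1,\rho,n,n-1|\rho')$. Then
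\begin{equation}
 W(\rho')=\sum_{\sigma,\tau}\Delta(1,\sigma,n-1,n)\,K[\sigma|\tau]\,
 \check Z(1,\tau,n,n-1|\rho'),\qquad
 \beta^\rho=\sum_\tau S[\rho|\tau]\,W(1,\tau,n-1,n).
 \label{eq:pairing}
\end{equation}
By (D2), the first formula represents the same function $W(\rho')$ whichever
three legs play the roles of $1,n-1,n$.

\paragraph{The coefficients are holomorphic and polynomial along shifts.}
Fix a channel $I$ with $2\le|I|\le n-2$. First assign the role of $n$ to a
leg in $I$, and the roles of $1$ and $n-1$ to legs outside $I$. Then $I$ is
not cyclically consecutive in any ordering $(1,\sigma,n-1,n)$. Poles of $W$
in this channel can come only from $\check Z$, so they have $s_I\le0$.

Next assign the role of $n-1$ to a leg in $I$, and the roles of $1$ and $n$
to legs outside $I$. Now $I$ is not cyclically consecutive in any ordering
$(1,\tau,n,n-1)$. Poles in this channel can come only from $\Delta$, so they
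have $s_I>0$. The two conditions are incompatible. Therefore $W$ and $\beta$
are holomorphic on $X$.

For any shift, assign the roles of $n-1$ and $n$ to the shifted legs. They
are adjacent in both factors of Eq.~\eqref{eq:pairing}, and $K$ is constant.
Lemmas~\ref{lem:disk}(i) and \ref{lem:poly}(i) show that $W$ is polynomial
along that shift. Since $S$ is a polynomial, so is $\beta$. The same holds
for supershifts, because $\beta$ is polynomial in the $\eta_i$.

Suppose $\beta\ne0$. Set $a=n$, $b=n-1$, and $r=n-2$. Let $d\ge0$ be the
degree of $\beta$ along the supershift $(a,b)$, and let $\beta_*\ne0$ be its
$z^d$ coefficient. By Lemma~\ref{lem:poly}(ii), $\beta_*$ is also polynomial
along every shift. For each ordering $(a,1,\sigma,b)$ define
\[
 G_\sigma=\sum_\rho\beta_*^\rho F_\rho ,
\]
using the integral \eqref{eq:F} for that ordering.

\paragraph{A common connected domain.}
Let $e_i=\langle ai\rangle[ib]$ be the slope of $s_{ai}$ in $z$. Momentum
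conservation gives $e_1+\cdots+e_r=0$, and the $c_l$ are the partial sums of
the $e_i$ in the chosen ordering. The open conditions
\begin{equation}
 \operatorname{Re}e_i<0\quad(2\le i\le r),\qquad
 \operatorname{Re}s_{ij}<0\quad(1\le i<j\le r)
 \label{eq:common}
\end{equation}
thus imply Eq.~\eqref{eq:domain} for every $\sigma$ at once. Consider the
spinors
\begin{equation}
 \lambda_i=(1,\bar v_i),\quad \lt_i=(1,v_i)\quad(i\le r),\qquad
 \lambda_a=(0,-1),\quad\lambda_b=(-1,0),
 \label{eq:family}
\end{equation}
where the bar is complex conjugation. Momentum conservation fixes
$\lt_a=\sum_i\bar v_i\lt_i$ and $\lt_b=\sum_i\lt_i$. With $v_*$ the mean of
the $v_i$, we find
\[
 s_{ij}=-|v_i-v_j|^2,\qquad e_i=r(v_*-v_i).
\]
The conditions \eqref{eq:common} hold when the $v_i$ are distinct and
$\operatorname{Re}v_i>\operatorname{Re}v_*$ for all $i\ge2$. This set of
$v$'s is an open convex set with finitely many complex hyperplanes removed,
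so it is connected. Let $\mathcal D$ be the component of the region
\eqref{eq:common} that contains it. Every $G_\sigma$ is holomorphic on
$\mathcal D$.

\paragraph{Vanishing at every mass level.}
By (T1), the residue of $\A_n(a,1,\sigma,b)$ at $t=N\ge1$ is a linear
function of the two-particle vector of $a$ and $b$. That linear function is
unchanged by the supershift. By Lemma~\ref{lem:two}, the residue has degree
at most $N-1$ in $z$. The residue of $\A_n^{\str}$ is also $O(z^{N-1})$, by
Lemma~\ref{lem:disk}(iii) and (D3). On the other hand,
Eq.~\eqref{eq:expand} and Lemma~\ref{lem:disk}(iii) give $-G_\sigma/N!$ as
the $z^{N+d}$ coefficient of the residue of $\Delta$. Since $d\ge0$, we
conclude that throughout the domain \eqref{eq:domain},
\begin{equation}
 G_\sigma=0\qquad\text{on } t=N,\quad N=1,2,\ldots .
 \label{eq:levels}
\end{equation}

\paragraph{Continuation in the level.}
Fix $\sigma$, and relabel so that $(1,\sigma)=(1,2,\ldots,r)$. In
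Eq.~\eqref{eq:family} choose distinct real numbers with $v_1<v_*<v_r<v_j$
for $1<j<r$. This is possible by taking $v_1$ sufficiently negative. Apply
the second shift
\[
 \lambda_r\to\lambda_r+\zeta\lambda_a,\qquad
 \lt_a\to\lt_a-\zeta\lt_r .
\]
It fixes all $c_l$, and it fixes the $s_{ij}$ with $i,j<r$. It moves
$s_{jr}$ with slope $\gamma_j=v_r-v_j$, and it moves $t$ with slope
$\gamma=r(v_r-v_*)$. Thus
\begin{equation}
 \gamma_j<0\quad(1<j<r),\qquad\gamma>0 .
 \label{eq:slopes}
\end{equation}
These inequalities persist at all nearby real points of $\mathcal D$, and
the following argument applies at each such point.

The half-line $\zeta\ge0$, and indeed the half-plane
$\operatorname{Re}\zeta\ge0$, stays in the domain \eqref{eq:domain}. The
integrand of Eq.~\eqref{eq:F} depends on $\zeta$ only through the factor
\[
 (c\cdot\xi)^{\gamma\zeta}\prod_{1<j<r}\xi_{jr}^{-\gamma_j\zeta}.
\]
Here $c\cdot\xi$ is positive and bounded, and $0<\xi_{jr}\le1$. Since
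$\beta_*$ is polynomial in $\zeta$, there are constants $C,C',p$ with
\[
 |G_\sigma(\zeta)|\le C(1+|\zeta|)^pe^{C'\operatorname{Re}\zeta},
 \qquad\operatorname{Re}\zeta\ge0 .
\]
By Eq.~\eqref{eq:levels}, $G_\sigma(\zeta)$ vanishes on an infinite
arithmetic progression of positive $\zeta$. It has exponential type in the
half-plane and polynomial growth on its boundary. Carlson's theorem
\cite{Boas} gives $G_\sigma(\zeta)\equiv0$. Setting $\zeta=0$, we see that
$G_\sigma$ vanishes on a real open subset of $\mathcal D$, and hence on all
of $\mathcal D$. This holds for every $\sigma$.

\paragraph{Removal of the leading coefficient.}
Take a generic real point of $\mathcal D$, and send $z\to\infty$ along the
supershift $(a,b)$ with $\arg z=3\pi/4$. Equation~\eqref{eq:expand} and
Lemma~\ref{lem:disk}(ii) give
\[
 \Delta(1,\sigma,n-1,n)=z^d(-z)^t\,[\Gamma(-t)G_\sigma+o(1)]
 =o(|z|^{t+d})
\]
for every $\sigma$. In Eq.~\eqref{eq:pairing}, the matrices $K$ and $S$ are
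constant and $\check Z=O(|z|^{-t})$. Therefore $\beta=o(|z|^d)$, and
$\beta_*$ vanishes at this point. Such points are dense in a real open set,
so $\beta_*\equiv0$. This contradicts its definition. Thus $\beta=0$ and
$\Delta=0$.\hfill$\square$

\section{Massive states and the converse}
\label{sm:spectrum}

\noindent\textit{Proof of Theorem~\ref{thm:main}(c).}
Fix a timelike momentum of mass $m$. Let $E_m$ be the span of all components
of all $\Psi_m(\sigma)$ at physical momenta. It is finite dimensional. By
analyticity it also contains their values at complex momenta and their
residues. By (T2), the Gram matrix of the spanning vectors consists of
residues of the $\A_n$. Part (b) identifies it with the string Gram matrix.
The map $\Psi_m\mapsto\Psi_m^{\str}$ therefore extends to an isometry from
$E_m$ onto $E_m^{\str}$.

It remains to show that $E_m^{\str}$ is the whole level $N=m^2$. We use
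induction on $N$. Take the residue of $\Psi_m^{\str}(\sigma,a)$ at which the
legs in $\sigma$ form a state of level $0<N'<N$. It is the massless vertex
operator of $a$ acting on a vector of level $N'$, and that vector is
arbitrary by induction. For $N'=0$, the same statement follows directly from
the three-point amplitude $\Psi_m^{\str}(1a)$.

Choose light-cone coordinates in which the only nonzero component of $p_a$
is $p_a^-$. Between these two levels, the sixteen massless vertex operators
reduce to the eight bosonic and eight fermionic creation oscillators of mode
number $N-N'$ \cite{GSW}. Such oscillators, applied to lower levels, span
level $N$. This proves (c), and counting oscillator states gives
Eq.~\eqref{eq:deg}.\hfill$\square$

\paragraph{The string satisfies the hypotheses.}
Conditions (T1) and (T2) are tree-level factorization and the no-ghost
theorem \cite{GSW}. A component amplitude with at most one massive leg is a
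finite sum of Koba--Nielsen integrals of rational forms whose poles lie at
coincident punctures. The coefficients are rational in $z$. Finite order
follows from the compact-chain representation in (D1). For adjacent shifts,
the proof of Lemma~\ref{lem:disk}(i) applies with exponents changed by
integers and gives a polynomial bound.

For a nonadjacent shift, put $a$ at the origin and $b$ at infinity. Rotate
the punctures of the arc $L$ onto the opposite half-axis, through either
half-plane. This is the standard contour argument \cite{Plahte,BMO}, and it
gives the two identities
\[
 \A(L,a,L',b)=e^{\pm2\pi i\,p_a\cdot P_L}\sum_\tau C_\tau^\pm\,\A(a,\tau,b).
\]
The coefficients $C^\pm_\tau$ are phases built from the unshifted momenta.
On each nonreal ray we choose the sign for which the prefactor decays. The
adjacent bound then gives \eqref{eq:U}. This completes the proof of
Theorem~\ref{thm:main}.

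\section{Role of the assumptions and separation examples}
\label{sm:scope}

The proof of $\A_n=\A_n^{\str}$ uses \eqref{eq:U} only for amplitudes with
at most $n$ legs. The table records where each input enters.

\begin{center}
\small
\begin{tabular}{p{0.29\linewidth}p{0.65\linewidth}}
\toprule
Input & Use \\
\midrule
Six-point supersymmetry, parity, and the axis measure &
Supply Eq.~\eqref{eq:ven} through Ref.~\cite{Sheng}. Any other derivation of
that amplitude can replace them. \\
Positive state space &
Gives Lemma~\ref{lem:two} at four points. At higher points it is needed only
to count states. \\
Planar factorization &
Cancels the poles of $\Phi$ and carries the two-particle degree bound to
every multiplicity. \\
No negative squared masses &
Gives the alternation of $\Phi$ and separates the poles of $\Delta$ from
those of $\check Z$. \\
Nonadjacent part of \eqref{eq:U} &
Compensates the phases in $\Phi$. It is used nowhere else in the uniqueness
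proof. \\
Adjacent part of \eqref{eq:U} &
Gives polynomial boundedness only. The Regge behavior is a conclusion. \\
\bottomrule
\end{tabular}
\end{center}

Two examples show what the individual steps must exclude. First, for any
integer $N_0\ge0$, consider
\[
 \A_5^{\str}\Big[1+\epsilon\prod_{i<j}\prod_{N=0}^{N_0}(s_{ij}-N)\Big].
\]
The bracket is a permutation-invariant polynomial. This amplitude obeys
supersymmetry, monodromy, and \eqref{eq:U}, and it has the string residues
through level $N_0$. For $\epsilon\ne0$ it violates the degree bound of
Lemma~\ref{lem:two} at higher levels. Thus monodromy, \eqref{eq:U}, and
finitely many mass levels do not imply uniqueness.

Second, take a scalar model $\Psi_m(123)=M(s_{12},s_{23})$ with
$s+t+u=m^2$, using Mandelstam's integral \cite{Mandelstam} in the form
\[
 M(s,t)=\int_0^1dx\;x^{-s}(1-x)^{-t}(1-x+x^2)^{m^2/2-1}.
\]
It is symmetric and has poles only at positive integer $s$ or $t$. Writing
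the residue as a contour integral around $x=0$ and substituting
$x\to x/(x-1)$ gives $R_N(t)=(-1)^{N-1}R_N(u)$, as Eq.~\eqref{eq:two}
requires. At fixed $u$, the integral is a Laplace transform in
$\log[x/(1-x)]$. For noninteger $m^2$ its nearest singularities lie at
$\pm2\pi i/3$, so the decay rate is $2\pi/3$ instead of $\pi$. For such
$m^2$ the matrix $Q$ is invertible, and $M$ violates monodromy. The
induction step therefore fails if the rate in \eqref{eq:U} is lowered to
$2\pi/3$. This example is a single amplitude, not a tree theory. Whether
higher-point positivity could replace the nonadjacent bound remains open.

\end{document}
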